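\documentclass[a4paper,10pt]{scrartcl}

\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{One-sided conditioning for ferromagnetic chains and consequences for the Dyson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bissacot, Endo, van Enter and Le Ny showed that the Gibbs measures of the Dyson model, the Ising chain with couplings $|x-y|^{-\alpha}$, need not be $g$-measures. Their argument requires a very low temperature and $\alpha_*<\alpha<2$, where $\alpha_*\approx 1.415$.

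We show, for every $\alpha\in(1,2]$, that the $g$-measure property holds for all $\beta<\beta_c$ and fails for all $\beta>\beta_c$. For $\alpha<2$ it also holds at $\beta_c$. By conditioning on a constant configuration in the remote past, we reduce the problem to the existence of spontaneous magnetisation on a half-line. We then prove that the half-line and the whole line have the same critical point, as conjectured by Johansson, \"Oberg and Pollicott, including in the borderline case $\alpha=2$.
\end{abstract}

\section{Introduction, main results and outline of the paper}\label{sec:main}

We start with the two descriptions of a spin chain that this paper compares. Let $J(1)\geq J(2)\geq\dots>0$ be summable, write $J_{xy}\coloneqq J(|x-y|)$, and let $\beta>0$. For a finite set $\Lambda\subset\bZ$ and a field $h\in\bR^\Lambda$, define a probability measure on $\{-1,+1\}^\Lambda$ by
\begin{equation}
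  \mu_{\Lambda,h}(\sigma)\coloneqq \frac{1}{Z_{\Lambda,h}}
  \exp\Bigl(\beta\sum_{\{x,y\}\subset\Lambda}J_{xy}\sigma_x\sigma_y+\beta\sum_{x\in\Lambda}h_x\sigma_x\Bigr).
\end{equation}
A probability measure $\mu$ on $\{-1,+1\}^{\bZ}$ is a \emph{Gibbs measure} if, for every finite $\Lambda$, its conditional law in $\Lambda$ given the spins $\eta$ outside $\Lambda$ is $\mu_{\Lambda,h}$ with $h_x=\sum_{y\notin\Lambda}J_{xy}\eta_y$. This description is two-sided. In the one-sided description, the spins at the negative sites are called the \emph{past}. A translation invariant measure $\mu$ is a \emph{regular $g$-measure} if there is a continuous function $g$ of the past, with values in $(0,1)$, such that
\begin{equation}\label{eq:g}
  \mu\bigl(\sigma_0=+1\mid \sigma_y,\,y<0\bigr)=g\bigl((\sigma_y)_{y<0}\bigr)\quad\mu\text{-a.s.}
\end{equation}

Let $\mu^+$ and $\mu^-$ be the maximal and the minimal Gibbs measure, and set
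\begin{equation}
  m(\beta)\coloneqq\mu^+(\sigma_0),\qquad \beta_c\coloneqq\inf\{\beta>0\colon m(\beta)>0\}.
\end{equation}
The Gibbs measure is unique exactly when $m(\beta)=0$. We refer to \cite{FV} for this and for the FKG and Griffiths inequalities. We speak of the \emph{Dyson model} with exponent $\alpha\in(1,2]$ when, for some constants $0<c_J\leq C_J<\infty$,
\begin{equation}\label{eq:dyson}
  c_J\,n^{-\alpha}\leq J(n)\leq C_J\,n^{-\alpha},\quad n\geq1.
\end{equation}
In this case $0<\beta_c<\infty$, by \cite{Dyson} for $\alpha<2$ and by \cite{FS} for $\alpha=2$. For $J(n)=n^{-\alpha}$ one has $m(\beta_c)=0$ if $\alpha<2$ \cite{ADS}, and $m(\beta_c)>0$ if $\alpha=2$ \cite{ACCN}.

The two descriptions agree under strong regularity assumptions \cite{FM}, but in general neither implies the other; see \cite{BFV} for a discussion. A regular $g$-measure that is not Gibbs was constructed in \cite{FGM}. The Schonmann projection of the low temperature planar Ising model is another example \cite{vES}. In the opposite direction, Bissacot, Endo, van Enter and Le Ny \cite{BEEL} proved that the phases of the Dyson model are not regular $g$-measures when $\beta$ is large and $\alpha_*<\alpha<2$, where $\alpha_*=3-\log 3/\log 2$. Their proof relies on the cluster expansion of \cite{CMPR}. It leaves open the smaller exponents, the exponent $\alpha=2$, and the temperatures up to the critical one. On the positive side, the $g$-measure property is known for $\alpha>3/2$ and $\beta<\beta_c$ through the existence of a continuous eigenfunction of the transfer operator \cite{JOP2}; see also \cite{EFMV}.

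Our first main result shows that the property is lost precisely at the phase transition.

\begin{theorem}\label{thm:g}
Consider the Dyson model with $\alpha\in(1,2]$.
\begin{enumerate}[label=(\alph*)]
  \item If $m(\beta)=0$, then the unique Gibbs measure is a regular $g$-measure.
  \item If $\beta>\beta_c$, then no Gibbs measure satisfies \eqref{eq:g} with a continuous $g$.
\end{enumerate}
In particular, if $J(n)=n^{-\alpha}$ with $1<\alpha<2$, then $\mu^+$ is a regular $g$-measure if and only if $\beta\leq\beta_c$.
\end{theorem}

Part (a) follows quickly from an inequality of Ding, Song and Sun \cite{DSS}, and the main content is part (b). For $J(n)=n^{-\alpha}$, the only case that we do not decide is the single point $\alpha=2$, $\beta=\beta_c$; see Remark~\ref{rem:critical}.

Theorem~\ref{thm:g} is derived from a criterion valid for every $J$, Theorem~\ref{thm:criterion}, whose proof resembles an argument of Bethuelsen and Forsstr\"om \cite{BF}. To test whether a process is Poisson representable, they condition it to be constant on a remote set, pass to the monotone limit, and compare the outcomes for different remote sets. For the Schonmann projection, conditioning on both sides changes the phase while conditioning on one side does not \cite{BC}, and this rules out a Poisson representation. Our test for the class of $g$-measures involves a similar conditioning. For ferromagnetic chains the outcome is the opposite one: conditioning on one side already determines the phase.

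The criterion is stated in terms of the model on the half-line $\bH\coloneqq\{0,1,\dots\}$. Let $\Lambda_N\coloneqq\{0,\dots,N-1\}$, and let $r^N_x\coloneqq\sum_{y\geq N}J_{xy}$ be the field created by plus spins to the right of $\Lambda_N$. Set
\begin{equation}
  m_{\bH}(\beta)\coloneqq\lim_{N\to\infty}\mu_{\Lambda_N,r^N}(\sigma_0),\qquad
  \beta_c^{\bH}\coloneqq\inf\{\beta>0\colon m_{\bH}(\beta)>0\}.
\end{equation}
Griffiths' inequality shows that $m_{\bH}$ is non-decreasing and that $m_{\bH}\leq m$, so $\beta_c^{\bH}\geq\beta_c$. For $J(n)=n^{-\alpha}$, Johansson, \"Oberg and Pollicott \cite{JOP1} proved that $\beta_c^{\bH}\leq8\beta_c$ and conjectured that the two critical values coincide. Our second main result confirms this.

\begin{theorem}\label{thm:half}
For the Dyson model with any $\alpha\in(1,2]$, it holds that $\beta_c^{\bH}=\beta_c$.
\end{theorem}

For $\alpha<2$ this equality is within reach of the renormalisation in \cite{Berger}. We believe that it has recently been obtained by Berger, Johansson and \"Oberg, and we claim no priority in that range. At $\alpha=2$ the interaction between adjacent blocks no longer grows polynomially with their size, and that renormalisation breaks down. Our proof covers all $\alpha\in(1,2]$. It combines a bound of surface tension type, a comparison of boundary conditions and sprinkling, a scheme modelled on the proofs of slab percolation for the Ising model by Bodineau \cite{Bodineau} and Severo \cite{Severo}.

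\subsection*{Outline of the paper}

Section~\ref{sec:g} contains Theorem~\ref{thm:criterion}, the deduction of Theorem~\ref{thm:g}, and some remarks. In Section~\ref{sec:half} we obtain Theorem~\ref{thm:half} from Proposition~\ref{prop:dense}, which says that a long interval with free boundary condition contains a cluster that is dense throughout. The three estimates behind this proposition are proved in Section~\ref{sec:estimates}.

\section{Proof of Theorem~\ref{thm:g}}\label{sec:g}

\subsection{One-sided conditioning for ferromagnetic chains}

In this subsection $J$ is only assumed to be positive, non-increasing and summable. For a bounded field $h\colon\bH\to\bR$, the FKG inequality shows that $\mu_{\Lambda_N,h+r^N}$ decreases and $\mu_{\Lambda_N,h-r^N}$ increases with $N$. We denote the limits by $\nu_h^+$ and $\nu_h^-$. They are Gibbs measures on $\bH$ in the field $h$, and $\nu_h^+$ stochastically dominates $\nu_h^-$. We call $h$ a \emph{uniqueness field} if $\nu_h^+=\nu_h^-$. Note that $m_{\bH}(\beta)=\nu_0^+(\sigma_0)=-\nu_0^-(\sigma_0)$.

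\begin{lemma}\label{lem:fields}
Let $h$ and $h'$ be bounded fields on $\bH$.
\begin{enumerate}[label=(\alph*)]
  \item If $\nu_h^+(\sigma_0)=\nu_h^-(\sigma_0)$, then $h$ is a uniqueness field.
  \item If $h$ is a uniqueness field and $\sum_x|h_x-h'_x|<\infty$, then $h'$ is a uniqueness field.
\end{enumerate}
\end{lemma}

A past $\omega$ creates the field $h^\omega_x\coloneqq\sum_{y<0}J_{xy}\omega_y$ on $\bH$. We put
\begin{equation}
  g_N^\pm(\omega)\coloneqq\mu_{\Lambda_N,h^\omega\pm r^N}(\sigma_0=+1),\qquad
  g^\pm(\omega)\coloneqq\nu^\pm_{h^\omega}(\sigma_0=+1).
\end{equation}
All these functions are increasing in $\omega$, and the functions $g_N^\pm$ are continuous. Moreover, $g_N^+\downarrow g^+$, $g_N^-\uparrow g^-$ and $g^-\leq g^+$. The next lemma says that a past which is constant far away leaves no freedom to the future.

\begin{lemma}\label{lem:wall}
If $\omega$ is constant outside a finite set, then $h^\omega$ is a uniqueness field. In particular, $g^+(\omega)=g^-(\omega)$.
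\end{lemma}

The two lemmas lead to the following characterisation.

\begin{theorem}\label{thm:criterion}
Let $\mu$ be a Gibbs measure. Then \eqref{eq:g} holds with a continuous function $g$ if and only if $m_{\bH}(\beta)=0$. In that case $g$ can be chosen with values in $(0,1)$.
\end{theorem}

\begin{proof}
Conditioning on all spins outside $\Lambda_N$ and using the FKG inequality, we get, for $\mu$-a.e.\ past $\omega$,
\begin{equation}\label{eq:sandwich}
  g_N^-(\omega)\leq\mu\bigl(\sigma_0=+1\mid\sigma_y=\omega_y,\,y<0\bigr)\leq g_N^+(\omega).
\end{equation}

Suppose first that $m_{\bH}(\beta)=0$. By \cite[Theorem 1.1]{DSS}, for any non-negative pair couplings on a finite set $\Lambda$, any real field $h$, any field $r\geq0$ and any $x\in\Lambda$,
\begin{equation*}
  \mu_{\Lambda,h+r}(\sigma_x)-\mu_{\Lambda,h-r}(\sigma_x)\leq\mu_{\Lambda,r}(\sigma_x)-\mu_{\Lambda,-r}(\sigma_x).
\end{equation*}
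Hence $\sup_\omega\bigl(g_N^+(\omega)-g_N^-(\omega)\bigr)\leq\mu_{\Lambda_N,r^N}(\sigma_0)$, which tends to $0$. Thus $g^+=g^-$ is a uniform limit of continuous functions, and it satisfies \eqref{eq:g} by \eqref{eq:sandwich}. It is bounded away from $0$ and $1$ because $J$ is summable.

Suppose now that $m_{\bH}(\beta)>0$, and that \eqref{eq:g} holds with a continuous $g$. Every cylinder event has positive $\mu$-probability. So $\mu$-typical pasts are dense, and by continuity \eqref{eq:sandwich} gives $g_N^-\leq g\leq g_N^+$ everywhere. Consequently,
\begin{equation}\label{eq:everywhere}
  g^-(\omega)\leq g(\omega)\leq g^+(\omega)\quad\text{for every past }\omega.
\end{equation}
Let $\omega^*$ be the alternating past, $\omega^*_y=(-1)^y$. Since $J$ is non-increasing, $|h_x^{\omega^*}|\leq J(x+1)$, which is summable. The zero field is not a uniqueness field, so neither is $h^{\omega^*}$, by Lemma~\ref{lem:fields}(b). Lemma~\ref{lem:fields}(a) then gives $g^+(\omega^*)>g^-(\omega^*)$.

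Let $\omega^{n,\pm}$ agree with $\omega^*$ on $[-n,-1]$ and equal $\pm1$ to the left of $-n$. By Lemma~\ref{lem:wall}, \eqref{eq:everywhere} and monotonicity,
\begin{equation*}
  g(\omega^{n,+})=g^+(\omega^{n,+})\geq g^+(\omega^*)>g^-(\omega^*)\geq g^-(\omega^{n,-})=g(\omega^{n,-}).
\end{equation*}
Both $\omega^{n,+}$ and $\omega^{n,-}$ converge to $\omega^*$, so $g$ is not continuous at $\omega^*$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fields}]
For (a), couple $\sigma\sim\nu_h^+$ and $\sigma'\sim\nu_h^-$ so that $\sigma\geq\sigma'$. By assumption, $\sigma_0=\sigma_0'$ a.s. Under either measure, the spin at $0$ has the same mean as $\tanh\bigl(\beta h_0+\beta\sum_{y>0}J(y)\sigma_y\bigr)$. This function is strictly increasing in each $\sigma_y$, so $\sigma=\sigma'$ a.s.

For (b), the series $\sum_x(h'_x-h_x)\sigma_x$ converges uniformly in $\sigma$. Passing to the limit from finite volume, we see that $\nu_{h'}^\pm$ has a density with respect to $\nu_h^\pm$ proportional to $\exp\bigl(\beta\sum_x(h'_x-h_x)\sigma_x\bigr)$. The claim follows.
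\end{proof}

The proof of Lemma~\ref{lem:wall} extracts a monotone limit from the probability of a constant block, in the manner of Liggett and Steif \cite{LS}. It involves the energy across one end of $\Lambda_N$,
\begin{equation}\label{eq:EN}
  E_N\coloneqq\sum_{x\in\Lambda_N}r_x^N=\sum_{n\geq1}\min(n,N)J(n),
\end{equation}
which is $o(N)$ by dominated convergence.

\begin{proof}[Proof of Lemma~\ref{lem:wall}]
Changing one spin of $\omega$ changes $h^\omega$ by a summable field. By Lemma~\ref{lem:fields}(b) and spin-flip symmetry, we may therefore assume that $\omega\equiv+1$. Reveal the spins of $\Lambda_N$ from left to right. Given that the first $i$ of them are $+1$, the remaining ones form a translate of the same system with length $N-i$. Hence
\begin{equation*}
  \mu_{\Lambda_N,h^\omega\pm r^N}(\sigma\equiv+1)=\prod_{j=1}^Ng_j^\pm(\omega).
\end{equation*}
The exponents defining these two measures differ by at most $2\beta E_N$, so the ratio of the two probabilities is at most $e^{4\beta E_N}$. Since $g_j^+\geq g^+\geq g^-\geq g_j^-$, we obtain
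\begin{equation*}
  1\leq\bigl(g^+(\omega)/g^-(\omega)\bigr)^N\leq e^{4\beta E_N}.
\end{equation*}
As $E_N=o(N)$, this forces $g^+(\omega)=g^-(\omega)$, and Lemma~\ref{lem:fields}(a) applies.
\end{proof}

\subsection{Continuity and its failure for the Dyson model}

\begin{proof}[Proof of Theorem~\ref{thm:g}]
If $m(\beta)=0$, then $m_{\bH}(\beta)=0$, and the unique Gibbs measure is translation invariant. If $\beta>\beta_c$, then $m_{\bH}(\beta)>0$ by Theorem~\ref{thm:half}. Parts (a) and (b) thus follow from Theorem~\ref{thm:criterion}. For the last assertion, recall that $m(\beta_c)=0$ when $J(n)=n^{-\alpha}$ with $\alpha<2$.
\end{proof}

\begin{remark}
Apply Lemma~\ref{lem:wall} together with the analogue of \eqref{eq:sandwich} for increasing local functions. This shows that every Gibbs measure $\mu$ satisfies
\begin{equation*}
  \lim_{n\to\infty}\lim_{k\to\infty}\mu\bigl(\,\cdot\mid\sigma\equiv-1\text{ on }[-k,-n]\bigr)=\mu^-.
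\end{equation*}
Indeed, to the right of $-n$ the inner limit is the half-line measure with minus boundary conditions on both sides, and this increases to $\mu^-$. The entropic repulsion found in \cite{BEEL} therefore holds, in this qualitative form, for every $J$ and every $\beta$. For the plus phase of the Schonmann projection, the corresponding limit is the plus phase \cite{BC,BF}.
\end{remark}

\begin{remark}\label{rem:critical}
Let $J(n)=n^{-2}$ and $\beta=\beta_c$. Then $m(\beta)>0$, so Theorem~\ref{thm:g}(a) does not apply, while our proof of Theorem~\ref{thm:half} needs room to vary $\beta$ above $\beta_c$. By Theorem~\ref{thm:criterion}, the $g$-measure property at this point is equivalent to $m_{\bH}(\beta_c)=0$, which we have not decided. If it holds, then $\mu^+$ and $\mu^-$ are distinct regular $g$-measures for the same $g$, the phenomenon discovered by Bramson and Kalikow \cite{BK}.
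\end{remark}

\section{Proof of Theorem~\ref{thm:half}}\label{sec:half}

From here on we assume \eqref{eq:dyson}. The letters $c,C$ denote positive constants that may change from line to line and never depend on the lengths $N$ and $s$.

\subsection{Dense clusters in intervals with free boundary condition}

We use the random-cluster representation; see \cite{Grimmett}. Consider a finite graph with couplings $t_e\geq0$. Its random-cluster measure gives a set $\xi$ of open edges a weight proportional to $2^{k(\xi)}\prod_{e\in\xi}(e^{2t_e}-1)$, where $k(\xi)$ is the number of clusters.

Let $\phi^0_{N,\beta}$ be this measure on the complete graph on $\Lambda_N$, with couplings $\beta J_{xy}$. Let $\phi^1_{N,\beta}$ be obtained by adding a vertex $\partial$, joined to each $x$ with coupling $\beta b_x$, where $b_x\coloneqq\sum_{y\notin\Lambda_N}J_{xy}$. We write $G$ for the set of $x\in\Lambda_N$ that are connected to $\partial$. Two standard facts are needed.

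\begin{enumerate}[label=(RC\arabic*),leftmargin=*]
  \item\label{RC1} Give spin $+1$ to the cluster of $\partial$, if this vertex is present, and independent uniform spins to the other clusters. The result is the Ising measure with the same couplings, where the edges to $\partial$ act as a field. Thus $\phi^0_{N,\beta}$ yields $\mu_{\Lambda_N,0}$ and $\phi^1_{N,\beta}$ yields $\mu_{\Lambda_N,b}$. The mean of $\sigma_x\sigma_y$ is the probability of $x\leftrightarrow y$, and the mean of $\sigma_x$ is the probability of $x\leftrightarrow\partial$.
  \item\label{RC2} Suppose that each coupling is increased by some $\varepsilon_e\geq0$. The new measure stochastically dominates the union of a sample of the old one and an independent \emph{sprinkling}, in which the edges are open independently with probabilities $\tanh\varepsilon_e\geq1-e^{-\varepsilon_e}$.
\end{enumerate}
To see \ref{RC2}, realise each increase as a new parallel edge. Given everything else, a new edge is open with probability at least $\tanh\varepsilon_e$. Given all the new edges, the old ones follow the old measure with some vertices identified, which dominates the old measure. Since an absent edge has coupling $0$, \ref{RC2} includes monotonicity in $\beta$, in the volume and in the boundary condition.

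For $\delta,\gamma\in(0,1)$, let $\cD_N=\cD_N(\delta,\gamma)$ be the event that the open edges within $\Lambda_N$ have a cluster $K$ such that
\begin{equation}
  |K\cap I|\geq\delta|I|\quad\text{for every interval }I\subset\Lambda_N\text{ with }|I|\geq N^{1-\gamma}.
\end{equation}
This event is increasing. The following is our main technical result.

\begin{proposition}\label{prop:dense}
For every $\beta>\beta_c$ there are $\delta,\gamma\in(0,1)$ and $C<\infty$ such that, for all large $N$,
\begin{equation*}
  \phi^0_{N,\beta}(\cD_N)\geq1-C(\log N)^{-1/2}.
\end{equation*}
\end{proposition}

Before proving it, we show how it implies the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Let $\beta>\beta_c$. We need to show that $m_{\bH}(\beta)>0$. Choose $\beta'\in(\beta_c,\beta)$, and let $\delta,\gamma$ be given by Proposition~\ref{prop:dense} for $\beta'$. Starting from a large integer $N_1$, define $N_{j+1}\coloneqq\lfloor N_j^{1+\gamma/2}\rfloor$, so that $\log N_j$ grows geometrically.

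Fix $n$ and put $N=N_n$. Sample $\phi^0_{N,\beta'}$, together with an independent sprinkling with parameters $(\beta-\beta')J_{xy}$. By \ref{RC2} and the proposition, the first configuration lies in $\cD_{N_j}$ for all $j\leq n$, except with probability $C\sum_j(\log N_j)^{-1/2}$. Let $K_j\subset\Lambda_{N_j}$ be the corresponding clusters.

The length $L_j\coloneqq\lceil N_j^{1-\gamma/2}\rceil$ is at least $N_j^{1-\gamma}$ and at least $N_{j+1}^{1-\gamma}$. The set $\Lambda_{N_j}$ contains at least $N_j^{\gamma/2}/4$ disjoint intervals of length $L_j$. Each of them contains at least $\delta L_j$ points of $K_j$ and at least $\delta L_j$ points of $K_{j+1}$. So either $K_j$ meets $K_{j+1}$, or
\begin{equation*}
  \sum_{x\in K_j,\,y\in K_{j+1}}J_{xy}\geq\tfrac14N_j^{\gamma/2}\,\delta^2L_j^2\,J(L_j)\geq cN_j^{\gamma/2}.
\end{equation*}
In the second case, the sprinkling joins the two sets except with probability $\exp(-cN_j^{\gamma/2})$. Fix $N_1$ so large that all these error probabilities, summed over $j\geq1$, add up to at most $1/2$. By \ref{RC2}, with $\phi^0_{N,\beta}$-probability at least $1/2$ there is a cluster that meets $\Lambda_{N_1}$ and has at least $\delta N$ vertices.

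Now join each $x\in\Lambda_N$ to a vertex $\partial$ with coupling $\beta r_x^N$. We have $r_x^N\geq\sum_{\ell\geq N}J(\ell)\geq c_J/N$. By \ref{RC2}, the set $\Lambda_{N_1}$ is therefore connected to $\partial$ with probability at least $c_0\coloneqq\frac12(1-e^{-\beta c_J\delta})$. By \ref{RC1}, this gives $\sum_{x\in\Lambda_{N_1}}\mu_{\Lambda_N,r^N}(\sigma_x)\geq c_0$. Letting $n\to\infty$, we find an $x$ with $\nu_0^+(\sigma_x)>0$. Hence $\nu_0^+\neq\nu_0^-$, and Lemma~\ref{lem:fields}(a) shows that $m_{\bH}(\beta)>0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:dense}}

The proof uses three lemmas, which are established in Section~\ref{sec:estimates}. The first says that $G$ has positive density in a given block, except with polynomially small probability.

\begin{lemma}\label{lem:density}
Let $\beta_1>\beta_c$. There are $\delta_0,\kappa\in(0,1)$ such that, for all large $s$, all $N$, all intervals $B\subset\Lambda_N$ of length $s$ and all $\beta\geq\beta_1$,
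\begin{equation*}
  \phi^1_{N,\beta}\bigl(|G\cap B|\leq\delta_0s\bigr)\leq2s^{-\kappa}.
\end{equation*}
\end{lemma}

The second finds a temperature and a scale at which the boundary condition matters little.

\begin{lemma}\label{lem:compare}
Let $0<\beta_1<\beta_2$ and $\zeta\in(0,1/2)$. There is $C<\infty$ such that, for all large $N$, one can find $\beta'\in[\beta_1,\beta_2]$ and an integer $s\in[N^{1-2\zeta},N^{1-\zeta}]$ with
\begin{equation*}
  \sum_{\substack{x,y\in\Lambda_N\\0<y-x<2s}}\bigl(\phi^1_{N,\beta'}(x\leftrightarrow y)-\phi^0_{N,\beta'}(x\leftrightarrow y)\bigr)\leq Cs^2(N/s)^{2-\alpha}.
\end{equation*}
\end{lemma}

The third is an isoperimetric inequality.

\begin{lemma}\label{lem:iso}
Let $A\subset\{1,\dots,k\}$, let $A^c$ be its complement in this set, and suppose that $a\coloneqq\min(|A|,|A^c|)\geq1$. Then
\begin{equation*}
  \sum_{i\in A,\,j\in A^c}|i-j|^{-2}\geq\tfrac3{16}\lfloor\log_2a\rfloor.
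\end{equation*}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
Fix $\beta_c<\beta_1<\beta_2<\beta$, and let $\delta_0,\kappa$ be as in Lemma~\ref{lem:density}. Choose $\zeta\in(0,1/2)$ so small that
\begin{equation}\label{eq:zeta}
  2\zeta\leq\kappa(1-2\zeta)\quad\text{and, if }\alpha<2,\quad(1-2\zeta)(2-\alpha)\geq5\zeta.
\end{equation}
For large $N$, take $\beta'$ and $s$ from Lemma~\ref{lem:compare}. Put $k\coloneqq\lfloor N/s\rfloor$, so that $N^\zeta/2\leq k\leq N^{2\zeta}$. Let $B_1,\dots,B_k$ be the first $k$ consecutive blocks of length $s$ in $\Lambda_N$.

Couple $\xi^0\sim\phi^0_{N,\beta'}$ and $\xi^1\sim\phi^1_{N,\beta'}$ so that $\xi^0\subset\xi^1$. Let $G$ refer to $\xi^1$, and write $G_i\coloneqq G\cap B_i$. Independently, sample a sprinkling within $\Lambda_N$ with parameters $(\beta-\beta_2)J_{xy}$. By \ref{RC2}, it suffices to prove the required bound for the union of $\xi^0$ and the sprinkling.

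\medskip
We first show that $\xi^0$ already connects long stretches of blocks. Call the link $(i,i+1)$ \emph{good} if $|G_i|$ and $|G_{i+1}|$ both exceed $\delta_0s$ and at least $9/10$ of the pairs in $G_i\times G_{i+1}$ are connected in $\xi^0$. All of these pairs are connected in $\xi^1$, through $\partial$. So a link that fails only the second condition accounts for at least $\delta_0^2s^2/10$ pairs that are connected in $\xi^1$ but not in $\xi^0$. By Lemmas~\ref{lem:density} and~\ref{lem:compare}, the expected number of links that are not good is at most
\begin{equation*}
  4ks^{-\kappa}+C(N/s)^{2-\alpha}\leq Ck^{2-\alpha},
\end{equation*}
where we used that $ks^{-\kappa}\leq1$ by \eqref{eq:zeta}. By Markov's inequality, except with probability $C(\log N)^{-1/2}$, there are at most
\begin{equation*}
  M\coloneqq k^{2-\alpha}(\log N)^{1/2}
\end{equation*}
such links. We condition on a pair $(\xi^0,\xi^1)$ for which this holds.

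Consider a good link $(i,i+1)$. For a cluster $K$ of $\xi^0$, let $p_K$ and $q_K$ be the fractions of $G_i$ and of $G_{i+1}$ that lie in $K$. Then $\sum_Kp_Kq_K\geq9/10$, so some $K$ has $p_K\geq9/10$. For this $K$ we have $9/10\leq q_K+(1-p_K)$, and hence $q_K\geq4/5$. Thus a single cluster contains more than half of $G_i$ and more than half of $G_{i+1}$.

The good links divide $\{1,\dots,k\}$ into at most $M+1$ intervals, which we call \emph{runs}. Call $i$ \emph{good} if its run has at least two elements. At most $M+1$ indices are not good. At most one cluster can contain more than half of a given $G_i$. Therefore each run of good indices has one cluster of $\xi^0$ that contains more than half of $G_i$ for every $i$ in the run. Let $S_i$ be the intersection of this cluster with $B_i$, so that $|S_i|\geq\delta_0s/2$.

For good $i\neq j$, the points of $S_i$ and $S_j$ are within distance $2|i-j|s$ of each other. Hence
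\begin{equation}\label{eq:contact}
  \mathbb{P}\bigl(\text{no sprinkled edge joins }S_i\text{ and }S_j\bigr)\leq\exp\bigl(-cs^{2-\alpha}|i-j|^{-\alpha}\bigr),
\end{equation}
and these events are independent for distinct pairs $\{i,j\}$.

\medskip
Put $\theta\coloneqq(\alpha-1)/2$. We claim that, except with probability $N^{-c}$, the sprinkling produces a cluster $K$ such that
\begin{equation}\label{eq:claim}
  i\text{ is good and }S_i\subset K\quad\text{for all but at most }k^{1-\theta}\text{ indices }i.
\end{equation}

Suppose that $\alpha<2$. By \eqref{eq:zeta}, we have $s^{2-\alpha}k^{-\alpha}\geq N^\zeta$. So \eqref{eq:contact} shows that every two of the sets $S_i$ are joined, except with probability $k^2\exp(-cN^\zeta)$. Since $2-\alpha<1-\theta$, we have $M+1\leq k^{1-\theta}$ for large $N$. This proves the claim in this case.

Suppose that $\alpha=2$, so that $M=(\log N)^{1/2}$ and $\theta=1/2$. Let $A$ be a union of runs with $|A|\geq\sqrt k$ and $|A^c|\geq\sqrt k$. Any one index contributes at most $4$ to the sum in Lemma~\ref{lem:iso}. Hence
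\begin{equation*}
  \sum_{\substack{i\in A,\,j\in A^c\\ i,j\text{ good}}}|i-j|^{-2}\geq\tfrac3{16}\lfloor\log_2\sqrt k\rfloor-4(M+1)\geq c\log N.
\end{equation*}
By \eqref{eq:contact}, except with probability $N^{-c}$, a sprinkled edge joins some $S_i$ with $i\in A$ to some $S_j$ with $j\in A^c$. There are at most $2^{M+1}=N^{o(1)}$ choices of $A$. So, after decreasing $c$, this holds for all of them simultaneously except with probability $N^{-c}$.

On that event, consider the graph on the runs in which two runs are adjacent when a sprinkled edge joins their sets $S_i$. No union of its components can contain between $\sqrt k$ and $k-\sqrt k$ indices. If all components had fewer than $\sqrt k$ indices, then some union of them would have between $\sqrt k$ and $2\sqrt k$ indices, which is excluded. Thus one component has more than $k-\sqrt k$ indices. All of them are good, since an index that is not good forms a component by itself. This proves the claim.

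\medskip
Finally, assume \eqref{eq:claim}, and put $\gamma\coloneqq\zeta\theta/2$. An interval $I\subset\Lambda_N$ with $|I|\geq N^{1-\gamma}$ contains at least $|I|/s-3$ of the blocks $B_i$. Here $|I|/s\geq kN^{-\zeta\theta/2}$, whereas $k^{1-\theta}\leq2kN^{-\zeta\theta}$. So, for large $N$, at least $|I|/(2s)$ of these blocks satisfy $S_i\subset K$. This gives $|K\cap I|\geq\delta_0|I|/4$. Hence $\cD_N(\delta_0/4,\gamma)$ occurs, and the proposition follows.
\end{proof}

\section{Estimates for the model in a finite interval}\label{sec:estimates}

Lemmas~\ref{lem:density} and~\ref{lem:compare} are proved by the same device. A difference of two free energies is bounded a priori, so its derivative in $\beta$ cannot be large throughout an interval of temperatures.

\subsection{The boundary cluster is dense}

We need an inequality of Lebowitz \cite{Lebowitz}. Let $\langle\cdot\rangle$ and $\langle\cdot\rangle'$ be two Ising measures on the same finite set, with the same non-negative pair couplings and with fields satisfying $|h_x'|\leq h_x$ for all $x$. Then $|\langle\sigma_x\rangle'|\leq\langle\sigma_x\rangle$ and
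\begin{equation}\label{eq:lebowitz}
  \langle\sigma_x\sigma_y\rangle-\langle\sigma_x\sigma_y\rangle'\geq\bigl|\langle\sigma_x\rangle\langle\sigma_y\rangle'-\langle\sigma_x\rangle'\langle\sigma_y\rangle\bigr|.
\end{equation}
Indeed, if $\sigma$ and $\sigma'$ are independent samples of the two measures, then Ginibre's inequality \cite{Ginibre} says that $\sigma_x\pm\sigma'_x$ and $(\sigma_x\pm\sigma_x')(\sigma_y\mp\sigma_y')$ have non-negative means. Our use of \eqref{eq:lebowitz} follows the lower bound on the surface tension by Lebowitz and Pfister \cite{LP}.

\begin{proof}[Proof of Lemma~\ref{lem:density}]
Fix $\beta_0\in(\beta_c,\beta_1)$, and write $m_0\coloneqq m(\beta_0)\in(0,1]$ and $S\coloneqq\sum_{x\in B}\sigma_x$. For $v\in\bR$, let $\langle\cdot\rangle_{\beta,v}$ be the measure obtained by multiplying the weights of $\mu_{\Lambda_N,b}$ by $e^{vS}$, and let $Z(\beta,v)$ be its partition function. We extend the spins by $+1$ outside $\Lambda_N$. For some $u>0$ to be chosen below, put
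\begin{equation*}
  F(\beta)\coloneqq\log\frac{Z(\beta,u)}{Z(\beta,-u)},\qquad\text{so that}\quad|F(\beta)|\leq2us.
\end{equation*}

Let $\beta\in[\beta_0,\beta_1]$, and write $a_x\coloneqq\langle\sigma_x\rangle_{\beta,u}$ and $a_x'\coloneqq\langle\sigma_x\rangle_{\beta,-u}$. By Griffiths' inequality, $a_x\geq m_0$. The ratio $\rho_x\coloneqq a_x'/a_x$ lies in $[-1,1]$ and equals $1$ outside $\Lambda_N$. Inequality \eqref{eq:lebowitz} applies to these two measures. It remains valid when one of $x,y$ lies outside $\Lambda_N$, since it then reduces to $a_x\geq a_x'$ or $a_y\geq a_y'$. Therefore,
\begin{equation*}
  F'(\beta)=\sum_{\{x,y\}\subset\bZ}J_{xy}\bigl(\langle\sigma_x\sigma_y\rangle_{\beta,u}-\langle\sigma_x\sigma_y\rangle_{\beta,-u}\bigr)
  \geq m_0^2\sum_{\{x,y\}\subset\bZ}J_{xy}|\rho_x-\rho_y|.
\end{equation*}
For $t<1$, the set $A_t\coloneqq\{x\colon\rho_x<t\}$ is finite. We apply Lemma~\ref{lem:iso} in a long interval containing $A_t$, and use $J(n)\geq c_Jn^{-2}$. If $A_{1/2}\neq\emptyset$, this gives
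\begin{equation*}
  F'(\beta)\geq m_0^2\int_{1/2}^1\sum_{x\in A_t,\,y\notin A_t}J_{xy}\,dt\geq\tfrac3{32}\,c_Jm_0^2\,\bigl\lfloor\log_2|A_{1/2}|\bigr\rfloor.
\end{equation*}
So there is $c_1>0$, not depending on $u$, such that for large $s$ we have $F'(\beta)\geq c_1\log s$ whenever $|A_{1/2}|\geq m_0s/8$.

Now choose $u$ by requiring that $us=\frac15c_1(\beta_1-\beta_0)\log s$. Then
\begin{equation*}
  F(\beta_1)-F(\beta_0)\leq4us<c_1(\beta_1-\beta_0)\log s.
\end{equation*}
Hence there is $\tilde\beta\in[\beta_0,\beta_1]$ at which $|A_{1/2}|<m_0s/8$. As $a_x'\geq m_0/2$ outside $A_{1/2}$, it follows that
\begin{equation*}
  \langle S\rangle_{\tilde\beta,-u}\geq\frac{m_0}2\Bigl(s-\frac{m_0s}8\Bigr)-\frac{m_0s}8\geq\frac{m_0s}4.
\end{equation*}
The function $v\mapsto\langle S\rangle_{\tilde\beta,v}$ is non-decreasing, and so
\begin{equation*}
  \log\langle e^{-uS}\rangle_{\tilde\beta,0}=-\int_{-u}^0\langle S\rangle_{\tilde\beta,v}\,dv\leq-\frac{m_0us}4.
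\end{equation*}
Put $\delta_0\coloneqq m_0/8$. By Markov's inequality, at inverse temperature $\tilde\beta$,
\begin{equation*}
  \mu_{\Lambda_N,b}(S\leq\delta_0s)\leq e^{-m_0us/8}\leq s^{-\kappa},
\end{equation*}
where $\kappa\in(0,1)$ depends only on $J$, $\beta_0$ and $\beta_1$.

In the coupling \ref{RC1}, given the open edges, the variable $S-|G\cap B|$ is symmetric. It is thus non-positive with conditional probability at least $1/2$. Consequently, $\phi^1_{N,\tilde\beta}(|G\cap B|\leq\delta_0s)\leq2s^{-\kappa}$. This event is decreasing, so by \ref{RC2} the same bound holds for every $\beta\geq\beta_1$.
\end{proof}

\subsection{Comparison of boundary conditions and isoperimetry}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Let $\Psi(\beta)\coloneqq\log(Z_{\Lambda_N,b}/Z_{\Lambda_N,0})$. This is the logarithm of the mean of $\exp(\beta\sum_xb_x\sigma_x)$ under $\mu_{\Lambda_N,0}$. Since $\sum_xb_x=2E_N$, Jensen's inequality and the trivial bound give $0\leq\Psi(\beta)\leq2\beta E_N$.

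Write $D_\beta(x,y)\coloneqq\phi^1_{N,\beta}(x\leftrightarrow y)-\phi^0_{N,\beta}(x\leftrightarrow y)\geq0$. By \ref{RC1},
\begin{equation*}
  \Psi'(\beta)=\sum_{x<y}J_{xy}D_\beta(x,y)+\sum_xb_x\,\mu_{\Lambda_N,b}(\sigma_x)\geq\sum_{x<y}J_{xy}D_\beta(x,y),
\end{equation*}
where all sites range over $\Lambda_N$. By \eqref{eq:dyson} and \eqref{eq:EN}, we have $E_N\leq CN^{2-\alpha}\log N$. Hence there is $\beta'\in[\beta_1,\beta_2]$ with
\begin{equation*}
  \sum_{x<y}J_{xy}D_{\beta'}(x,y)\leq\frac{2\beta_2E_N}{\beta_2-\beta_1}\leq CN^{2-\alpha}\log N.
\end{equation*}

Let $T(s)\coloneqq\sum_{0<y-x<2s}D_{\beta'}(x,y)$. The sum of $s^{-\alpha}$ over all powers of two $s>n/2$ is at most $CJ(n)$. Summing over powers of two, we therefore get
\begin{equation*}
  \sum_ss^{-\alpha}T(s)\leq C\sum_{x<y}J_{xy}D_{\beta'}(x,y)\leq CN^{2-\alpha}\log N.
\end{equation*}
The interval $[N^{1-2\zeta},N^{1-\zeta}]$ contains at least $c\log N$ powers of two. One of them satisfies $T(s)\leq Cs^\alpha N^{2-\alpha}=Cs^2(N/s)^{2-\alpha}$, as required.
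\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:iso}]
Let $P(L)$ be the number of pairs $(i,j)\in A\times A^c$ with $|i-j|<L$. We claim that $P(L)\geq L^2/4$ for every even $L\leq a$.

Consider the windows of $L$ consecutive indices in $\{1,\dots,k\}$. If some window contains exactly $L/2$ elements of $A$, then it alone provides $L^2/4$ pairs. Otherwise, as shifting a window by one changes this count by at most one, the same set is in the strict majority in every window. By symmetry we may assume that it is $A^c$. Every $i\in A$ lies in a window, and so belongs to more than $L/2$ pairs. Thus $P(L)\geq aL/2\geq L^2/4$, and the claim holds.

For $n\geq1$, the sum of $4^{-\ell}$ over those $\ell$ with $2^\ell>n$ is at most $\frac43n^{-2}$. Hence
\begin{equation*}
  \sum_{i\in A,\,j\in A^c}|i-j|^{-2}\geq\frac34\sum_{\ell=1}^{\lfloor\log_2a\rfloor}4^{-\ell}P(2^\ell)\geq\frac3{16}\lfloor\log_2a\rfloor.\qedhere
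\end{equation*}
\end{proof}

\end{document}
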